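# ASYMPTOTIC ERROR AND OPTIMAL APPROXIMATION FOR SDEs DRIVEN BY FREE BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

The normalized errors of the Euler scheme and of a Milstein-type scheme for a free stochastic differential equation are shown to converge, in distribution and in operator norm, to the solution of a linear equation driven by a new circular noise. The least error attainable from $n$ increments of the driving motion is found to be $(c+o(1))/\sqrt n$, and a necessary and sufficient condition is given for $c=0$. If it holds, an explicit scheme converges at the rate $1/n$. If it fails, no choice of $n$ linear functionals of the driving motion improves on $1/\sqrt n$.

**1. Introduction.** Let $S$ be a free Brownian motion on $[0,1]$ in a $C^*$-algebra with a faithful trace $\tau$, and let $X_0$ be self-adjoint and free from $S$. We study the free stochastic differential equation (SDE)

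$$X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\#dS_s, \tag{1}$$

where $b(x)$ and $\sigma(x,y)=\sigma(y,x)$ are real functions. When $\sigma(x,y)=\sum_i a_i(x)c_i(y)$, the last term is $\sum_i\int a_i(X_s)\,dS_s\,c_i(X_s)$. Such equations describe Hermitian matrix diffusions of large dimension. See [2] for free stochastic calculus, and [3, 10] for free SDEs.

For classical SDEs the discretization error is well understood. Clark and Cameron [7] showed that approximations based on Brownian increments cannot in general beat the rate $1/\sqrt n$ when the diffusion vector fields do not commute. Dickinson [8] treated the Lévy area with arbitrary linear functionals, and sharp constants are given in [5, 13]. Kurtz and Protter [11] and Jacod and Protter [9] found the limit of the normalized Euler error by reducing it to a linear equation driven by iterated integrals. Yan [21] carried out this reduction for the Milstein scheme. With one driving Brownian motion the commutativity condition is automatic, and the rate $1/n$ is available.

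For (1), Schlüchtermann and Wibmer [18] proved that the Euler scheme has order $1/2$, and theta methods were analyzed in [15]. In [20], Milstein-type schemes of order one in operator norm were constructed. They contain iterated free integrals, which are computed there for special diffusion terms and otherwise approximated on a finer grid. The free Brownian bridge is mentioned as a possible alternative ([20], Remark 7.1). These are upper bounds. To our knowledge, it has remained open which equations can be approximated faster than $1/\sqrt n$ from $n$ samples of $S$, and no limit law for the error has been found.

We settle both questions for smooth coefficients. For a function $G$ of three variables write $\tilde G(x,y,z)=G(z,y,x)$, and put

$$T(x,y,z)=\sigma(x,y)\frac{\sigma(x,z)-\sigma(y,z)}{x-y},\qquad \kappa=T-\tilde T. \tag{2}$$

The function $\kappa$ takes the place of the Lie bracket. It need not vanish, although there is only one driving motion. For nonvanishing $\sigma$, it is zero exactly when $\sigma(x,y)=(x-y)/(\Psi(x)-\Psi(y))$ for some $\Psi$. In particular, the rate $1/\sqrt n$ cannot be improved even for $dX=X\,dS+dS\,X$.

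The role of stable convergence is played by the following notion, which also controls the operator norm. Let $\mathcal A_t$ be the unital $C^*$-algebra generated by $X_0$ and $(S_s)_{s\le t}$, and let $\mathcal A=\mathcal A_1$.

DEFINITION. A sequence of tuples $x_n$ *converges strongly over* $\mathcal A$ to a tuple $x$, defined in an extension of $(\mathcal A,\tau)$, if $\tau(P(x_n))\to\tau(P(x))$ and $\|P(x_n)\|\to\|P(x)\|$ for every $*$-polynomial $P$ with coefficients in $\mathcal A$.

Section 2 derives the linear error equation, by the method of [11, 9, 21]. We then obtain:

(i) the strong limit of the normalized error in Section 3,
(ii) the optimal constant and the criterion for the rate $1/n$ in Section 4 and
(iii) the corresponding lower bounds for large matrices in Section 5.

Section 6 contains examples, and two lemmas are proved in Section 7.

**2. Results on the error equation.** We assume that $b$ and $\sigma$ are smooth with compact support. Section 6 explains how a cutoff covers other smooth coefficients. We write $\|Z\|_2=\tau(Z^*Z)^{1/2}$, $S(f)=\int f\,dS$, and $\mu_t$ for the distribution of $X_t$. The constant $K$ may change from line to line and does not depend on the grid.

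Let $\mathcal W$ be the class of functions $\phi(x_0,\dots,x_k)=\int e^{i\langle\xi,x\rangle}m(d\xi)$, where $m$ is a complex measure and $|m|$ has finite moments of all orders. This class contains $b$ and $\sigma$, and is closed under products and divided differences. For self-adjoint $Z$ put

$$\phi(Z)=\int e^{i\xi_0Z}\otimes\cdots\otimes e^{i\xi_kZ}\,m(d\xi).$$

For tensors, $\|\cdot\|$ is the projective norm and $\|\cdot\|_2$ is the $L^2$ norm of the product trace. Thus $\|\phi(X_t)\|_2^2=\int|\phi|^2d\mu_t^{\otimes(k+1)}$. We write $(u\otimes w)\#h=uhw$ and $(u\otimes v\otimes w)[h,h']=uhvh'w$.

The derivative of $e^{i\xi Z}$ in the direction $h$ is $i\xi\int_0^1e^{ir\xi Z}he^{i(1-r)\xi Z}dr$. Hence $Z\mapsto\phi(Z)$ is bounded and has bounded first and second derivatives. Its derivative also satisfies

$$\|D\phi(Z)h\|_2\le K\|h\|_2. \tag{3}$$

For an adapted process $P$ of 2-tensors, Biane and Speicher ([2], Section 3) proved

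$$\Big\|\int P_s\#dS_s\Big\|^2\le8\int\|P_s\|^2ds,\qquad \Big\|\int P_s\#dS_s\Big\|_2^2=\int\|P_s\|_2^2\,ds. \tag{4}$$

By Picard iteration, (1) has a unique solution, and $\|X_t-X_s\|\le K|t-s|^{1/2}$.

For $v\in\mathcal A_s$ define

$$I_{s,t}(v)=\int_s^t(S_r-S_s)v\,dS_r,\qquad J_{s,t}(v)=I_{s,t}(v^*)^*.$$

These integrals underlie the free Lévy area of [6]. The free Itô formula ([2], Section 4) gives

$$(S_t-S_s)v(S_t-S_s)=I_{s,t}(v)+J_{s,t}(v)+\tau(v)(t-s). \tag{5}$$

For a bounded linear map $I$ we put $(u\otimes v\otimes w)\circ I=uI(v)w$.

Let $\pi=(t_k)$ be a grid of $[0,1]$ with mesh $|\pi|$. Put $\Delta_k=S_{t_{k+1}}-S_{t_k}$ and $h_k=t_{k+1}-t_k$. For $s\in(t_k,t_{k+1}]$ put $\eta=\eta(s)=t_k$ and $\delta_s=S_s-S_\eta$, so that $\|\delta_s\|\le2|\pi|^{1/2}$. For a real $G\in\mathcal W$ of three variables and a self-adjoint $Z\in\mathcal A_\eta$, let

$$\Gamma_s(G,Z)=G(Z)^L+\tilde G(Z)^R,$$

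where $(u\otimes v\otimes w)^L=u\delta_sv\otimes w$ and $(u\otimes v\otimes w)^R=u\otimes v\delta_sw$. The integral of $\Gamma_s(G,Z)\#dS_s$ over $[t_k,t]$ is $G(Z)\circ I_{t_k,t}+\tilde G(Z)\circ J_{t_k,t}$, and these two terms are adjoint to each other. Differentiating each factor of $\sigma(Z)$ gives

$$D\sigma(Z)\big(\sigma(Z)\#\delta_s\big)=\Gamma_s(T,Z). \tag{6}$$

We consider the schemes $Y=Y^\pi$ defined by

$$Y_t=X_0+\int_0^tb(Y_\eta)\,ds+\int_0^t\big(\sigma(Y_\eta)+\Gamma_s(T-G,Y_\eta)\big)\#dS_s. \tag{7}$$

The choice $G=T$ gives the Euler scheme. The choice $G=\kappa/2$ gives the *truncated Milstein scheme*. With $\theta=T+\tilde T$, formula (5) shows that it reads

$$\begin{aligned}Y_{t_{k+1}}={}&Y_{t_k}+b(Y_{t_k})h_k+\sigma(Y_{t_k})\#\Delta_k\\&+\tfrac12\theta(Y_{t_k})[\Delta_k,\Delta_k]-\tfrac12h_k\,\theta(Y_{t_k})\circ\tau.\end{aligned} \tag{8}$$

So it uses only the increments of $S$.

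For an adapted continuous process $M$, let $V=\Lambda M$ denote the solution of

$$V_t=M_t+\int_0^tDb(X_s)V_s\,ds+\int_0^t\big(D\sigma(X_s)V_s\big)\#dS_s. \tag{9}$$

THEOREM 2.1. *Let $M_t^\pi=\int_0^t\Gamma_s(G,X_\eta)\#dS_s$. Then $\|M_t^\pi-M_s^\pi\|\le K|\pi|^{1/2}|t-s|^{1/2}$, and*

$$\sup_t\|X_t-Y_t\|\le K|\pi|^{1/2},\qquad \sup_t\|X_t-Y_t-(\Lambda M^\pi)_t\|\le K|\pi|.$$

PROOF. The first bound follows from (4). Below, $O(\cdot)$ denotes an adapted process with a uniform bound in norm.

By (7), $Y_s-Y_\eta=\sigma(Y_\eta)\#\delta_s+O(|\pi|)$. Taylor's formula and (6) give

$$\sigma(Y_s)-\sigma(Y_\eta)=\Gamma_s(T,Y_\eta)+O(|\pi|),\qquad b(Y_s)-b(Y_\eta)=B_\eta\#\delta_s+O(|\pi|),$$

where $B_\eta$ is a uniformly bounded tensor over $\mathcal A_\eta$. Let $\eta^+(s)$ be the right endpoint of the cell containing $s$. Integration by parts and (4) yield

$$\int_0^tB_\eta\#\delta_s\,ds=\int_0^t(\eta^+(s)\wedge t-s)B_\eta\#dS_s=O(|\pi|).$$

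Therefore $R=X-Y$ satisfies

$$\begin{aligned}R_t={}&\int_0^t(b(X_s)-b(Y_s))\,ds+\int_0^t(\sigma(X_s)-\sigma(Y_s))\#dS_s\\&+\int_0^t\Gamma_s(G,Y_\eta)\#dS_s+O(|\pi|).\end{aligned}$$

By (4), $\|R_t\|^2\le K\int_0^t\|R_s\|^2ds+K|\pi|$, and so $R=O(|\pi|^{1/2})$.

It follows that $\Gamma_s(G,Y_\eta)=\Gamma_s(G,X_\eta)+O(|\pi|)$. Also $\sigma(X_s)-\sigma(Y_s)=D\sigma(X_s)R_s+O(|\pi|)$, and likewise for $b$. Thus $R$ solves (9) with $M=M^\pi+O(|\pi|)$, and Lemma 7.1 gives the last bound. □

**3. The asymptotic error.** We first construct the limiting noise. Let $\mathcal B$ be a unital $C^*$-algebra with a faithful trace $\tau$, and let $\mathcal H$ be a Hilbert space. Consider

$$\bigoplus_{k\ge0}L^2(\mathcal B)\otimes\big(\mathcal H\otimes L^2(\mathcal B)\big)^{\otimes k}.$$

Let $\mathcal B$ act on the first factor, and put $\ell(f)\xi=1\otimes f\otimes\xi$. Then

$$\ell(f)^*a\,\ell(f')=\tau(a)\langle f,f'\rangle,\qquad a\in\mathcal B. \tag{10}$$

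Let $\mathcal T(\mathcal B,\mathcal H)$ be the $C^*$-algebra generated by these operators. By (10), every word in the generators reduces to a *normally ordered* word, in which each $\ell$ precedes each $\ell^*$. The vacuum state, again written $\tau$, vanishes on normally ordered words that contain an $\ell$ or an $\ell^*$. We use two known facts.

(A) As $f$ runs over an orthonormal set, the operators $\ell(f)+\ell(f)^*$ are free standard semicircular elements, free from $\mathcal B$. The vacuum state is a faithful trace on the $C^*$-algebra that they generate with $\mathcal B$ (see [19] and [4], Chapter 4).

(B) A unital representation of $\mathcal B$, together with operators $L(f)$ that are linear in $f$ and satisfy (10), extends to a $*$-homomorphism of $\mathcal T(\mathcal B,\mathcal H)$ ([17], Theorem 3.4).

Put $\mathcal K=L^2(\mathcal A)\otimes L^2[0,1]$, and denote the creation operators of $\mathcal T(\mathcal A,\mathcal K\oplus\bar{\mathcal K})$ by $\lambda$. The operators

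$$C(\zeta)=\lambda(\zeta\oplus0)+\lambda(0\oplus\bar\zeta)^*,\qquad\zeta\in\mathcal K,$$

form a circular system that is free from $\mathcal A$. Thus there is one new circular Brownian motion for each direction in $L^2(\mathcal A)$. Let $\hat{\mathcal A}_t$ be generated by $\mathcal A_t$ and the $C(v\otimes f)$ with $f$ supported in $[0,t]$. Then $S$ is still a free Brownian motion in this filtration.

Let $g\ge0$ be bounded and measurable. Given a grid $\rho=(s_j)$, put $C_j(v)=C(v\otimes\sqrt g\,\mathbf 1_{(s_j,s_{j+1}]})$. For a step function $Q$ of 3-tensors, equal to $Q_j$ on $(s_j,s_{j+1}]$, define $\int\sqrt g\,Q\circ dC=\sum_jQ_j\circ C_j$. By (10), the creation parts of the summands have orthogonal ranges, and so do the adjoints of their annihilation parts. Hence

$$\Big\|\int\sqrt g\,Q\circ dC\Big\|^2\le4\int g\|Q\|^2ds,\qquad \Big\|\int\sqrt g\,Q\circ dC\Big\|_2^2=\int g\|Q\|_2^2\,ds. \tag{11}$$

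The integral therefore extends to continuous $Q$. We define

$$N_t=\frac1{\sqrt2}\int_0^t\sqrt{g(s)}\,G(X_s)\circ dC_s,\qquad M^g=N+N^*,\qquad U^g=\Lambda M^g. \tag{12}$$

THEOREM 3.1. *Let $\pi_n$ be grids, and let $g_n(t)$ be $n$ times the length of the cell of $\pi_n$ containing $t$. Assume that the $g_n$ are uniformly bounded and converge weak-$*$ in $L^\infty[0,1]$ to $g$. Then, for any $r_1,\dots,r_p\in[0,1]$,*

$$\big(\sqrt n\,(X_{r_i}-Y^{\pi_n}_{r_i})\big)_{i\le p}\ \text{ converges strongly over }\mathcal A\text{ to }\ (U^g_{r_i})_{i\le p}.$$

*The same holds along subsequences. For uniform grids with $n$ cells, $g=1$.*

PROOF. Since $|\pi_n|\le K/n$, Theorem 2.1 allows us to replace the normalized error by $\Lambda(\sqrt nM^{\pi_n})$. The processes $\sqrt nM^{\pi_n}$ and $M^g$ are $1/2$-Hölder in norm, with a common constant.

Fix a grid $\rho=(s_j)$ containing the $r_i$. For $v\in\mathcal A_{s_j}$ put

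$$I_j^n(v)=\sqrt n\sum I_{t_k,t_{k+1}}(v), \tag{13}$$

where the sum runs over the cells of $\pi_n$ contained in $[s_j,s_{j+1}]$. By (4), $\|I^n_j(v)\|\le K\|v\|$. Define

$$M_j'^n=\sum_{i<j}\big(G(X_{s_i})\circ I_i^n+\text{adjoint}\big),\qquad M_j'=\sum_{i<j}\big(2^{-1/2}G(X_{s_i})\circ C_i+\text{adjoint}\big).$$

The cells omitted in (13) have total length tending to zero. So (4) and (11) give

$$\max_j\|M_j'^n-\sqrt nM^{\pi_n}_{s_j}\|\le K|\rho|^{1/2}+o(1),\qquad \max_j\|M_j'-M^g_{s_j}\|\le K|\rho|^{1/2}.$$

Let $W^n$ and $W$ solve the recursion (18) below, with $Z_j=X_{s_j}$ and with inputs $M'^n$ and $M'$. By Lemma 7.1, at the points of $\rho$ they are within $K|\rho|^{1/2}+o(1)$ of $\Lambda(\sqrt nM^{\pi_n})$ and $U^g$, respectively.

The recursion and its inputs involve finitely many tensors over $\mathcal A$, none depending on $n$. Approximate each by a finite sum of elementary tensors, using factors in $\mathcal A_{s_i}$ for $G(X_{s_i})$. This approximates $W^n_j$, uniformly in $n$, by a fixed $*$-polynomial over $\mathcal A$ in finitely many $I_i^n(v)$. The same polynomial in the $2^{-1/2}C_i(v)$ approximates $W_j$. By Lemma 7.2, $W^n$ converges strongly over $\mathcal A$ to $W$. Letting $|\rho|\to0$ finishes the proof. □

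In particular, $\sqrt n\|X_1-Y_1^{\pi_n}\|\to\|U_1^g\|$. To compute the $L^2$ error, put

$$q(t)=\|G(X_t)\|_2^2=\int G^2\,d\mu_t^{\otimes3}.$$

This is a continuous function of $t$.

THEOREM 3.2. *The function $u(t)=\|U_t^g\|_2^2$ satisfies, almost everywhere,*

$$u'=2\tau\big(U^g\,Db(X)U^g\big)+\|D\sigma(X)U^g\|_2^2+gq. \tag{14}$$

*There is a function $w$, independent of $g$, such that $e^{-K}q\le w\le e^Kq$ and*

$$\|U_1^g\|_2^2=\int_0^1g(t)w(t)\,dt.$$

PROOF. Let $z$ be a measurable function on $[0,1]$ with $|z|=1$. The map $C(v\otimes f)\mapsto C(v\otimes zf)$ extends to a trace-preserving automorphism that fixes $\mathcal A$ and commutes with $\Lambda$.

Take $z=1$ on $[0,t]$ and $z$ constant on $(t,1]$. For $t'>t$, this shows that $N_{t'}-N_t$ is orthogonal to its adjoint and to the algebra generated by $\mathcal A$ and $\hat{\mathcal A}_t$. By (11), $\|M^g_{t'}-M^g_t\|_2^2=\int_t^{t'}gq$.

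Now expand $u(t')$ using (9). Both martingale increments are orthogonal to $U^g_t$. Freezing the integrands at time $t$ in the remaining terms costs $O((t'-t)^{3/2})$. This proves (14).

By (3), $|u'-gq|\le Ku$. Hence

$$e^{-K}\int gq\le u(1)\le e^K\int gq. \tag{15}$$

Next, $U^g$ depends linearly on $\sqrt g$. If $A$ and $A'$ are disjoint, then $U^{\mathbf 1_A}_1$ and $U^{\mathbf 1_{A'}}_1$ are orthogonal, as we see by taking $z=-1$ on $A$ and $z=1$ elsewhere. So $A\mapsto\|U_1^{\mathbf 1_A}\|_2^2$ is additive. By (15) it is a measure, with a density $w$ satisfying the stated bounds. The formula follows for simple $g$, and for general $g$ by uniform approximation and (11). □

**4. Optimal rates of approximation.** In this section $G=\kappa/2$, so $Y$ is the scheme (8).

For a finite-dimensional space $F$ of real functions in $L^2[0,1]$, let $\mathcal B_F$ be the von Neumann algebra generated by $X_0$ and the $S(f)$, $f\in F$. Let $\mathbb E_F$ be the trace-preserving conditional expectation onto $\mathcal B_F$. The least error of any approximation built from these data is

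$$e(F)=\inf_{Z\in\mathcal B_F}\|X_1-Z\|_2=\|X_1-\mathbb E_FX_1\|_2.$$

When $F$ consists of the step functions on $\pi$, we write $\mathcal B_\pi$, $\mathbb E_\pi$ and $e(\pi)$. Put

$$e_n=\inf\{e(\pi):\pi\text{ has at most }n\text{ cells}\},\qquad e_n^*=\inf\{e(F):\dim F\le n\}.$$

Lower bounds for these quantities also hold in operator norm. We shall use that every orthogonal transformation of real $L^2[0,1]$ induces a trace-preserving automorphism of $\mathcal A$ that fixes $X_0$.

THEOREM 4.1. *For every grid, $\|\mathbb E_\pi X_1-Y_1^\pi\|\le K|\pi|$. Moreover,*

$$\lim_{n\to\infty}\sqrt n\,e_n=c:=\int_0^1\sqrt{w(t)}\,dt,$$

*and this constant is attained by the scheme (8) on suitable grids.*

PROOF. Put

$$\xi_k=\tfrac12\kappa(Y_{t_k})\circ(I_{t_k,t_{k+1}}-J_{t_k,t_{k+1}}).$$

Let $W_k$ solve (18) with $\rho=\pi$, $Z_k=Y_{t_k}$ and $M'_{k+1}-M'_k=\xi_k$, and let $W$ be its final value. Then $M'_k=\int_0^{t_k}\Gamma_s(G,Y_\eta)\#dS_s$, which is within $K|\pi|$ of $M^\pi_{t_k}$. Theorem 2.1 and Lemma 7.1, with $L=K|\pi|^{1/2}$, give

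$$\|X_1-Y_1-W\|\le K|\pi|,\qquad W=\sum_k\Phi_k(\xi_k). \tag{16}$$

Here $\Phi_k$ is the product of the linear maps in (18) after step $k$. It is a norm limit of maps $h\mapsto\sum aha'$ with $a,a'\in\mathcal B_\pi$. Hence it commutes with the conditional expectation onto any von Neumann algebra containing $\mathcal B_\pi$.

Consider the automorphism induced by reversing time in the $k$th cell. It fixes $\mathcal B_\pi$ and $\mathcal A_{t_k}$ pointwise. It interchanges $I_{t_k,t_{k+1}}(v)$ and $J_{t_k,t_{k+1}}(v)$, as their Riemann sums show. Therefore $\mathbb E_\pi\xi_k=-\mathbb E_\pi\xi_k=0$, and $\mathbb E_\pi W=0$. Since $Y_1\in\mathcal B_\pi$, the first claim follows from (16). In particular,

$$\big|e(\pi)-\|X_1-Y_1^\pi\|_2\big|\le K|\pi|. \tag{17}$$

The optimization over grids follows the classical pattern of [5, 13]. Fix $\varepsilon>0$, and take any grids with at most $n$ cells. Adding the points $j/\lceil\varepsilon n\rceil$ does not increase $e(\pi)$. The refined grids $\pi_n$ satisfy

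$$g_n\le1/\varepsilon,\qquad\int_0^1 g_n^{-1}\,dt\le1+\varepsilon+1/n.$$

Every subsequence has a further subsequence along which $g_n$ has a weak-$*$ limit $g$. Along it, (17) and Theorems 3.1 and 3.2 give $n\,e(\pi_n)^2\to\int gw$. By the Cauchy–Schwarz inequality, $c^2\le\int g_nw\int g_n^{-1}$. So $\int gw\ge c^2/(1+\varepsilon)$, which proves that $\liminf\sqrt n\,e_n\ge c$.

Conversely, let $\pi_n$ be the $n$-quantile grid of a continuous positive density $p$. Then $g_n\to1/p$ uniformly, and $n\|X_1-Y_1^{\pi_n}\|_2^2\to\int w/p$. If $p$ is proportional to $\sqrt w+\varepsilon$, then $\int w/p\le c(c+\varepsilon)$. That density is an almost everywhere limit of continuous densities bounded uniformly away from $0$ and $\infty$. A diagonal argument completes the proof. □

THEOREM 4.2. *The following statements are equivalent.*

(a) *For each $t\in[0,1]$, $\kappa$ vanishes on $\operatorname{sp}(X_t)^3$, where $\operatorname{sp}$ denotes the spectrum.*

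(b) *For every grid, the scheme (8) satisfies $\sup_t\|X_t-Y_t^\pi\|\le K|\pi|$.*

(c) $\liminf_n\sqrt n\,e_n=0$.

(d) $\liminf_n\sqrt n\,e_n^*=0$.

PROOF. Since $\tau$ is faithful, $\mu_t$ has support $\operatorname{sp}(X_t)$. Thus (a) means that $q\equiv0$. By (4),

$$\|G(X_{t_k})\circ I_{t_k,t}\|_2^2=q(t_k)(t-t_k)^2/2.$$

So (a) gives $M^\pi=0$, and (b) follows from Theorem 2.1. Clearly (b) ⇒ (c) ⇒ (d).

Suppose now that (a) fails, so that $\int q>0$. Let $\dim F\le n$, and let $\pi$ be the uniform grid with step $h=1/m$. Write the sum of $F$ and the step functions on $\pi$ as

$$F'=\{\text{step functions}\}\oplus F_0,$$

an orthogonal sum with $\dim F_0\le n$. By (16), $e(F)\ge\operatorname{dist}_2(W,\mathcal B_{F'})-Kh$.

Let $\beta$ be the automorphism induced by the map equal to $+1$ on step functions and to $-1$ on their orthogonal complement. It fixes $\mathcal B_\pi$ pointwise and preserves $\mathcal B_{F'}$. With $W^\circ=(W-\beta W)/2$, we therefore have

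$$e(F)\ge\|W^\circ-\mathbb E_{F'}W^\circ\|_2-Kh.$$

We compute $W^\circ$. Divide the $k$th cell into $N$ equal parts, with increments $d_i=\Delta_k/N+B_i$, so that $\beta B_i=-B_i$. Then $(I_{t_k,t_{k+1}}-J_{t_k,t_{k+1}})(v)$ is the norm limit of $\sum_{i,j}\operatorname{sgn}(j-i)d_ivd_j$. For $v\in C^*(Y_{t_k})$, the part that is odd under $\beta$ converges to

$$\Delta_kvS(\psi_k)-S(\psi_k)v\Delta_k,\qquad \psi_k(r)=\Big(\frac{2(r-t_k)}h-1\Big)\mathbf 1_{(t_k,t_{k+1}]}(r).$$

The $\psi_k$ are orthogonal to each other and to the step functions, and $\|\psi_k\|_{L^2}^2=h/3$. Thus

$$W^\circ=\sum_k\Phi_k\big(\chi_k(S(\psi_k))\big),\qquad \chi_k(Z)=\tfrac12\kappa(Y_{t_k})[\Delta_k,Z]-\tfrac12\kappa(Y_{t_k})[Z,\Delta_k].$$

First we bound $W^\circ$ from below. It is the final value of the recursion

$$W^\circ_{k+1}=\big(W^\circ_k+hDb(Y_{t_k})W^\circ_k\big)+\big(D\sigma(Y_{t_k})W^\circ_k\big)\#\Delta_k+\chi_k(S(\psi_k)).$$

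The three terms are orthogonal, as we see by changing the sign of $\Delta_k$ or of $S(\psi_k)$. By freeness and Theorem 2.1,

$$\|\chi_k(S(\psi_k))\|_2^2=\tfrac23h^2\big(q(t_k)+O(h^{1/2})\big).$$

By (3), $\|W^\circ_{k+1}\|_2^2\ge(1-Kh)\|W^\circ_k\|_2^2+\|\chi_k(S(\psi_k))\|_2^2$. Hence $\|W^\circ\|_2^2\ge c_0h$ for all large $m$, where $c_0>0$ does not depend on $m$ or $F$.

Next we bound its projection from above. Let $(f_i)$ be an orthonormal basis of $F_0$, and put $a_{ik}=\langle f_i,\psi_k\rangle$. Since $\mathbb E_{F'}S(\psi_k)=\sum_ia_{ik}S(f_i)$,

$$\mathbb E_{F'}W^\circ=\sum_i\Xi_i,\qquad\Xi_i=\sum_ka_{ik}\Phi_k\big(\chi_k(S(f_i))\big).$$

Changing the sign of one $S(f_i)$ shows that the $\Xi_i$ are orthogonal.

Each $\Xi_i$ is the final value of the same recursion, with last term $a_{ik}\chi_k(S(f_i))$. This term has the form $a_{ik}P_k\#\Delta_k$, where $P_k$ is a uniformly bounded tensor over the algebra generated by $X_0,S(f_i),\Delta_0,\dots,\Delta_{k-1}$. The increment $\Delta_k$ is free from that algebra. So the iterates $\Xi_{i,k}$ satisfy

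$$\|\Xi_{i,k+1}\|_2^2\le(1+Kh)\|\Xi_{i,k}\|_2^2+Kh\,a_{ik}^2.$$

Bessel's inequality gives $\sum_ka_{ik}^2\le h/3$. Hence $\|\Xi_i\|_2^2\le Kh^2$.

We conclude that

$$\|W^\circ-\mathbb E_{F'}W^\circ\|_2^2\ge c_0h-Knh^2.$$

Take $m=Ln$ with a fixed integer $L\ge2K/c_0$. For large $n$ we obtain $e_n^*\ge(c_0/(2Ln))^{1/2}-K/(Ln)$, so (d) fails. □

The implication (d) ⇒ (a) covers Fourier, polynomial and wavelet expansions of the free Brownian bridge. The next theorem identifies the coefficients for which $\kappa$ vanishes.

THEOREM 4.3. *Let $D$ be an open interval such that $\sigma$ has no zero in $D^2$. The following statements are equivalent.*

(a) $\kappa=0$ *on* $D^3$.

(b) *There is a smooth function $\Psi$ on $D$ such that*

$$\sigma(x,y)=\frac{x-y}{\Psi(x)-\Psi(y)},\qquad x\ne y.$$

*In this case $\Psi'(x)=1/\sigma(x,x)$.*

PROOF. Put $\omega(x,y)=(x-y)/\sigma(x,y)$. Expanding (2) gives

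$$(x-y)(y-z)\kappa(x,y,z)=\sigma(x,y)\sigma(y,z)\sigma(x,z)\big(\omega(x,y)+\omega(y,z)-\omega(x,z)\big).$$

By continuity, (a) holds if and only if the last factor vanishes on $D^3$. This is equivalent to (b), with $\Psi=\omega(\cdot,x_0)$ for any $x_0\in D$. Letting $y\to x$ gives $\Psi'$. □

REMARK 4.1. Condition (b) says that $D\Psi(Z)(\sigma(Z)\#h)=h$ whenever $\operatorname{sp}(Z)\subset D$. In other words, the Lamperti transformation $\Psi$ makes the noise additive.

**5. Hermitian matrix equations.** Let $H^N$ be a Brownian motion on the $N\times N$ Hermitian matrices, with $E\operatorname{tr}(H_t^N)^2=t$, where $\operatorname{tr}$ is the normalized trace. Let $X_0^N$ be deterministic Hermitian matrices with uniformly bounded norms, whose spectral distributions converge to $\mu_0$. Let $X^N$ solve (1) with $H^N$ in place of $S$. See [22] for a general study of such matrix approximations.

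Define $e^N(F)^2$ as the infimum of $E\operatorname{tr}|X_1^N-Z|^2$ over all measurable functions $Z$ of $(H^N(f))_{f\in F}$. The following theorem shows that the lower bounds of Section 4 hold in the limit $N\to\infty$ for all such functions.

THEOREM 5.1. *For each finite-dimensional $F$, $e^N(F)\to e(F)$ as $N\to\infty$.*

PROOF. Let $P$ be the orthogonal projection onto $F$. With an independent copy $\bar H^N$ of $H^N$, put

$$H'^N(f)=H^N(Pf)+\bar H^N(f-Pf),$$

and let $X'^N$ be the solution driven by $H'^N$. The two solutions are conditionally independent and identically distributed given the observations. Hence $2e^N(F)^2=E\operatorname{tr}(X_1^N-X_1'^N)^2$.

Define $S'$ and $X'$ in the same way, using a free copy of $S$. The element $X_1-\mathbb E_FX_1$ lies in the closed span of alternating centered words having a letter from the algebra generated by $S(F^\perp)$. By freeness it is orthogonal to the algebra generated by $X_0$ and $S'$. Also $\mathbb E_FX'_1=\mathbb E_FX_1$. Hence $2e(F)^2=\|X_1-X_1'\|_2^2$.

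The isometry in (4) holds for $H^N$, with $\operatorname{tr}$ in place of $\tau$ and with expectations on both sides. With (3) and Gronwall's inequality, it shows that the Euler scheme has $L^2$ error at most $K|\pi|^{1/2}$, uniformly in $N$. It therefore suffices to prove convergence of the squared distance between the two Euler approximations on a fixed grid.

These are functions of $X_0^N$ and finitely many independent GUE matrices. On norm-bounded sets they are uniform limits of polynomials, as we see by truncating the Fourier integrals and exponential series. Their norms grow at most linearly in the norms of the arguments. The GUE norms have uniformly bounded moments and stay below a constant with probability tending to one. The convergence now follows from the asymptotic freeness of independent GUE matrices and bounded deterministic matrices ([1], Section 5.4). □

**6. Examples.** Suppose that the coefficients are smooth on an open set containing the spectra of all the $X_t$. The union of these spectra is compact. We may therefore multiply $b$ by $\chi(x)$ and $\sigma$ by $\chi(x)\chi(y)$, with a cutoff $\chi$ equal to one near this union. This changes neither $X$ nor the values of $T$ and $\kappa$ on the spectra. Other time intervals are covered by scaling.

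Consider first

$$dX_t=X_t\,dS_t+dS_t\,X_t,\qquad X_0=1.$$

Here $\sigma=T=x+y$ and $\kappa=x-z$. By (4), $\tau(X_t)=1$ and $\tau(X_t^2)=2e^{2t}-1$. Since $D\sigma(X)U=U\otimes1+1\otimes U$ and $\tau(U^g_t)=0$, equation (14) becomes $u'=2u+gq$. So $w(t)=e^{2(1-t)}q(t)$.

For the Euler scheme, $q(t)=4e^{2t}$. On uniform grids its normalized $L^2$ error tends to $2e\approx5.44$.

For the scheme (8), $q(t)=e^{2t}-1$ and $w(t)=e^2(1-e^{-2t})$. On uniform grids the limit is $((e^2+1)/2)^{1/2}\approx2.05$. The best constant over all grids and all methods based on increments is

$$c=e(\operatorname{artanh}r-r)\approx1.98,\qquad r=\sqrt{1-e^{-2}}.$$

Next consider the geometric equation $dX=\sqrt X\,dS\,\sqrt X$ of [10], with $X_0=1$, on an interval where $X$ remains invertible. We find

$$\kappa(x,y,z)=\frac{\sqrt{xyz}\,(\sqrt z-\sqrt x)}{(\sqrt x+\sqrt y)(\sqrt y+\sqrt z)}.$$

By (4), $X_t$ has positive variance for $t>0$. So condition (a) of Theorem 4.2 fails, and the optimal rate is $1/\sqrt n$.

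Finally, the coefficients $\sigma=\sqrt x+\sqrt y$ and $\sigma=xy$ satisfy Theorem 4.3 on $(0,\infty)$, with $\Psi(x)=\sqrt x$ and $\Psi(x)=-1/x$. For these, and any smooth drift, (8) has the rate $1/n$ in operator norm on any compact time interval on which the solution stays positive and invertible. The first coefficient is that of the free Cox–Ingersoll–Ross equation, for which the square root transformation is used in [14].

**7. Some lemmas.** The first lemma holds in any filtration that contains $(\mathcal A_t)$ and for which $S$ is a free Brownian motion.

LEMMA 7.1. *For adapted norm-continuous $M$, equation (9) has a unique solution $V=\Lambda M$, and $\sup_t\|V_t\|\le K\sup_t\|M_t\|$.*

*Assume also that $M_0=0$ and $\|M_t-M_s\|\le L|t-s|^{1/2}$. Let $\rho=(s_j)$ be a grid. Let $Z_j\in\mathcal A_{s_j}$ be self-adjoint with $\|Z_j-X_{s_j}\|\le K|\rho|^{1/2}$, and let $M'_j$ be adapted with $M'_0=0$. Define $W_0=0$ and*

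$$\begin{aligned}W_{j+1}={}&W_j+(s_{j+1}-s_j)Db(Z_j)W_j\\&+\big(D\sigma(Z_j)W_j\big)\#(S_{s_{j+1}}-S_{s_j})+M'_{j+1}-M'_j.\end{aligned} \tag{18}$$

*Then*

$$\max_j\|W_j-V_{s_j}\|\le K\Big(L|\rho|^{1/2}+\max_j\|M'_j-M_{s_j}\|\Big).$$

PROOF. The first claim follows from (4), Picard iteration and Gronwall's inequality. Under the Hölder assumption, it gives $\|V_t\|\le KL$ and then $\|V_t-V_s\|\le KL|t-s|^{1/2}$. Put $d_j=\|V_{s_j}-W_j\|$. For $s\in[s_j,s_{j+1}]$,

$$\|D\sigma(X_s)V_s-D\sigma(Z_j)W_j\|\le KL|\rho|^{1/2}+Kd_j,$$

and the same holds for $b$. Subtracting the sum of (18) from (9) and using (4), we obtain

$$d_j^2\le K\sum_{i<j}d_i^2(s_{i+1}-s_i)+KL^2|\rho|+K\max_i\|M'_i-M_{s_i}\|^2.$$

The discrete Gronwall inequality gives the result. □

Convergence of the moments of multiple Wigner integrals to those of semicircular systems is studied in [16]. We need convergence of norms as well, jointly with $\mathcal A$ and with an operator inserted between the two increments. Universal Toeplitz algebras have been used to prove convergence of norms in another setting in [12].

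LEMMA 7.2. *Let $\pi_n$ and $g$ be as in Theorem 3.1, and fix $\rho=(s_j)$. Any finite family of the elements $I_j^n(v)$ in (13), with $v\in\mathcal A_{s_j}$, converges strongly over $\mathcal A$ to the corresponding family $2^{-1/2}C_j(v)$.*

PROOF. By (A), we may realize $\mathcal A$ in $\mathcal T=\mathcal T(\mathcal A_0,L^2[0,1])$, with $S(f)=\ell(f)+\ell(f)^*$. Normal ordering shows that

$$\ell(f)^*v\,\ell(f')=\tau(v)\langle f,f'\rangle\qquad\text{if }v\in\mathcal A_s\text{ and }f,f'\text{ vanish on }[0,s]. \tag{19}$$

Let $(e_i)$ be a real orthonormal basis of $L^2[s,1]$. For $v\in\mathcal A_s$ and a real kernel $\gamma=\sum\gamma_{ii'}e_i\otimes e_{i'}$, put

$$A(\gamma,v)=\sum\gamma_{ii'}\ell(e_i)v\ell(e_{i'}),\qquad B(\gamma,v)=\sum\gamma_{ii'}\ell(e_i)v\ell(e_{i'})^*.$$

Let $\|\gamma\|_{\rm op}$ be the norm of the integral operator with kernel $\gamma$. For $a\in\mathcal A_0$, (10) and (19) give

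$$A(\gamma,v)^*a\,A(\gamma',v')=\tau(a)\tau(v^*v')\langle\gamma,\gamma'\rangle, \tag{20}$$

$$\|\ell(f)^*a\,A(\gamma,v)\|\le\|a\|\,\|v\|\,\|\gamma\|_{\rm op}\|f\|_{L^2}. \tag{21}$$

Since the row $(\ell(e_i))_i$ is an isometry, we also have $\|B(\gamma,v)\|\le\|\gamma\|_{\rm op}\|v\|$. These relations hold first for finite sums, and then for all square integrable kernels by continuity.

Let $\gamma_n(r,r')=\sqrt n$ if $r<r'$ lie in the same cell of $\pi_n$ and this cell is contained in $[s_j,s_{j+1}]$. Let $\gamma_n(r,r')=0$ otherwise, and write $\gamma_n^t$ for the transposed kernel. Expand the Riemann sums for $I_j^n(v)$ into creation and annihilation operators. The terms of the form $\ell^*v\ell$ vanish by (19), and we get

$$I_j^n(v)=A(\gamma_n,v)+A(\gamma_n^t,v^*)^*+B(\gamma_n,v). \tag{22}$$

The kernel $\gamma_n$ is block diagonal, so $\|\gamma_n\|_{\rm op}\le\sqrt n|\pi_n|\to0$. In particular, the last term of (22) tends to zero in norm. Moreover,

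$$\langle\gamma_n,\gamma_n^t\rangle=0,\qquad\langle\gamma_n,\gamma_n\rangle\to\frac12\int_{s_j}^{s_{j+1}}g\,ds.$$

For kernels belonging to different $j$, the left side of (20) vanishes by (10).

Put $\zeta=v\otimes\sqrt{g/2}\,\mathbf 1_{(s_j,s_{j+1}]}$. Associate the vector $\zeta\oplus0$ with the sequence $A(\gamma_n,v)$, and the vector $0\oplus\bar\zeta$ with the sequence $A(\gamma_n^t,v^*)$. Let $L_n$ and $L'_n$ be any two of these sequences, with associated vectors $\nu$ and $\nu'$. We claim that, for every $a\in\mathcal A$ and every bounded sequence $x_n$ in $\mathcal T$,

$$\|L_n^*aL_n'-\tau(a)\langle\nu,\nu'\rangle\|\to0,\qquad\tau(aL_nx_n)\to0. \tag{23}$$

By linearity and approximation, it suffices to check this when $a$ is a normally ordered word in $\mathcal T$.

For the first relation, if the word contains an $\ell$ or an $\ell^*$, then $\tau(a)=0$, and $L_n^*aL'_n\to0$ by (21). If it contains neither, we apply (20).

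For the second relation, if the word contains an $\ell^*$, then $aL_n\to0$ by (21). Otherwise $aL_n$ begins with an element of $\mathcal A_0$ followed by a creation operator, and the vacuum expectation is zero. This proves (23).

Now pass to the $C^*$-algebra $\ell^\infty(\mathcal T)/c_0(\mathcal T)$, in which $\mathcal A$ is embedded as the constant sequences. By (23), the classes of the sequences $L_n$ satisfy (10) over $\mathcal A$. In particular they depend linearly on the associated vectors, which span a finite-dimensional subspace $\mathcal H_0$ of $\mathcal K\oplus\bar{\mathcal K}$. By (B), there is a $*$-homomorphism on $\mathcal T(\mathcal A,\mathcal H_0)$ sending each $\lambda(\nu)$ to the class of $L_n$.

Let $P_n$ be a fixed $*$-polynomial over $\mathcal A$ in the $I_j^n(v)$, and let $P$ be the same polynomial in the $2^{-1/2}C_j(v)$. By (22), the homomorphism sends $P$ to the class of $(P_n)$. The Fock space over $\mathcal H_0$ is a reducing subspace for $P$ in the full Fock space. Hence

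$$\limsup_n\|P_n\|\le\|P\|.$$

By the second relation in (23) and its adjoint, every normally ordered word containing an $L_n$ or an $L_n^*$ has vacuum expectation tending to zero. Together with the first relation, this gives $\tau(P_n)\to\tau(P)$.

Applying this to powers of $P_n^*P_n$, we find $\liminf_n\|P_n\|\ge\tau((P^*P)^k)^{1/(2k)}$ for each $k$. The trace is faithful, so the right side tends to $\|P\|$ as $k\to\infty$. □
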